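\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}

\title{Compact Gibbons--Hawking spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

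\begin{document}

\begin{abstract}
We construct closed Ricci-flat pseudo-K\"ahler threefolds with a holomorphic isometric circle action which has fixed points and is not Hamiltonian. The metrics are given explicitly by the Green's function of a flat three-torus. We deduce that Frankel's theorem holds for pseudo-K\"ahler manifolds of complex signature $(p,q)$ exactly when $pq=0$ or $p+q\le 2$.
\end{abstract}

\maketitle

\section{Introduction}

A circle action on a closed connected symplectic manifold $(X,\omega)$, with generator $V$, is Hamiltonian if
\[
[\iota_V\omega]=0\in H^1(X;\R).
\]
A Hamiltonian action has fixed points, and Frankel \cite{Fra59} proved the converse for holomorphic isometric actions on K\"ahler manifolds. McDuff \cite{McD88} showed that the converse also holds for all symplectic four-manifolds, and that it fails in dimension six. The fixed components in her example are two-tori. Examples with isolated fixed points were found much later in \cite{Tol17,JT23}.

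A K\"ahler form differs from a general symplectic form in two ways: it has type $(1,1)$ for an integrable complex structure, and it is positive. If positivity is dropped, one obtains a \emph{pseudo-K\"ahler} form, whose Hermitian metric has some signature $(p,q)$. The examples above are made by symplectic gluing, which provides no complex structure. To our knowledge, it has remained open whether Frankel's theorem holds for pseudo-K\"ahler manifolds. We answer this in every signature.

\begin{theorem}(Theorem \ref{thm:Frankel})
The following are equivalent.
\begin{enumerate}
\item On every closed connected pseudo-K\"ahler manifold of signature $(p,q)$, every holomorphic isometric circle action with a fixed point is Hamiltonian.
\item $pq=0$ or $p+q\le 2$.
\end{enumerate}
\end{theorem}

The counterexamples can be taken to be Ricci-flat. On a closed Ricci-flat Riemannian manifold, Killing fields are parallel by Bochner's theorem \cite{Boc46}, so a nontrivial isometric circle action has no fixed points. The familiar closed Ricci-flat pseudo-K\"ahler manifolds of indefinite signature are tori, Kodaira surfaces and other nilmanifolds \cite{Pet97,CFU04}. These are aspherical, so nontrivial circle actions on them have no fixed points either \cite{CR70}. Our main construction is the following.

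\begin{theorem}(Theorem \ref{thm:threefold} and Section \ref{sec:geometry})
For every $j\ge1$ there is a closed complex threefold $X_j$ with a holomorphic volume form, a Ricci-flat pseudo-K\"ahler metric of signature $(2,1)$, and a circle action preserving both, such that
\begin{itemize}
\item the fixed set consists of $2j$ elliptic curves, and the action is free elsewhere;
\item the action is not Hamiltonian.
\end{itemize}
The metric is geodesically complete and has holonomy $\SU(2,1)$. The group $\pi_1(X_j)$ is independent of $j$, while the total Betti number of $X_j$ is at least $8j$.
\end{theorem}

The starting point is the Gibbons--Hawking ansatz \cite{GH78}
\[
h\,|dx|^2+h^{-1}A^2,\qquad dA=*dh,
\]
where $h$ is a positive harmonic function on a flat three-manifold, with poles at the images of the fixed points. Over a three-torus no such function has a pole, since the total charge must vanish. Foscolo \cite{Fos19} balances the charge by gluing in dihedral ALF spaces, and this destroys the circle symmetry. We keep the symmetry and add a timelike torus, twisted both with the base and with the circle. The twisting contributes a uniform background charge, and $h$ becomes a sum of Green's functions.

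Several ingredients are known. Twisted tori whose flux enters Gauss's law are used in the string compactifications of \cite{KSTT03}. Riemannian metrics of special holonomy with a circle symmetry, or with nilpotent symmetry, are studied in \cite{PP91,GLPS02,AS04}. In the Riemannian setting the background charge has the same sign as the poles, and our observation is that a timelike torus reverses it. Topologically, our threefolds follow the pattern of \cite{McD88}: the reduced spaces are four-tori, and the Euler class jumps at each fixed torus.

In Section \ref{sec:moment} we define moment maps valued in three-tori and the corresponding reduction. The manifolds are constructed in Section \ref{sec:GH}, where reduction also gives actions of higher rank. Section \ref{sec:G2} treats a seven-dimensional variant and compares it with the Riemannian case. Frankel's theorem is discussed in Section \ref{sec:Frankel}. The facts we need about flat space and Taub--NUT space are collected in Appendix \ref{sec:appendix}.

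\section{Torus-valued moment maps and reduction}\label{sec:moment}

In this section, we fix our conventions and describe a quotient construction for Ricci-flat pseudo-K\"ahler manifolds. It imitates the hyperk\"ahler quotient \cite{HKLR87}. As in \cite{LZ22}, the complex part of the moment map takes values in a power of an elliptic curve.

\subsection{Moment maps valued in three-tori}

\begin{defn}\label{defn:CY}
A \emph{pseudo-Calabi--Yau structure} of signature $(p,q)$ on a manifold of real dimension $2n=2(p+q)$ is a pair of closed forms $(\omega,\Omega)$ which at each point can be written as
\[
\omega=\frac i2\sum_{l\le p}\alpha_l\wedge\bar\alpha_l-\frac i2\sum_{l>p}\alpha_l\wedge\bar\alpha_l,
\qquad \Omega=\alpha_1\wedge\dots\wedge\alpha_n,
\]
where the $\alpha_l$ and $\bar\alpha_l$ form a basis of the complexified cotangent space.
\end{defn}

The span of the $\alpha_l$ is determined by $\Omega$. It defines an almost complex structure $J$, which is integrable because $d\Omega=0$. Thus $\omega$ is the form of a pseudo-K\"ahler metric $g$. The holomorphic form $\Omega$ has constant length, so it is parallel. Hence $g$ is Ricci-flat and its holonomy lies in $\SU(p,q)$.

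We write
\[
\bT=\R^3/\Z^3=\R/\Z\times E,\qquad E=\C/\Z[i],
\]
with coordinates $x_1$ and $\zeta=x_2+ix_3$ on the two factors.

\begin{defn}\label{defn:moment}
Let a torus $\rK=\R^r/2\pi\Z^r$ act on a pseudo-Calabi--Yau manifold $X$ preserving $(\omega,\Omega)$, with generators $V_1,\dots,V_r$. A \emph{triple moment map} is an invariant map
\[
\mu=(s,\zeta):X\to(\R/\Z)^r\times E^r=\bT^r
\]
such that $\zeta$ is holomorphic and
\[
\iota_{V_l}\omega=-ds_l,\qquad g(d\zeta_l,d\bar\zeta_{l'})=2g(V_l,V_{l'}).
\]
\end{defn}

These conditions are linear or bilinear in the generators. Therefore the composition of $\mu$ with the transpose of the inclusion of a subtorus is a triple moment map for that subtorus.

\subsection{Reduction}

\begin{prop}\label{prop:reduction}
Let $X$ have signature $(p,q)$ and let $Z$ be a nonempty level set of a triple moment map. Suppose that $\rK$ acts freely on $Z$ and that the matrix $G=(g(V_l,V_{l'}))$ is positive definite on $Z$. Then $Z/\rK$ is a pseudo-Calabi--Yau manifold of signature $(p-2r,q)$. Any action which commutes with $\rK$ and preserves $\omega,\Omega,\mu$ descends to an action preserving this structure.
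\end{prop}

\begin{proof}
We work near $Z$. The forms $d\zeta_l$ span a positive definite space of dimension $r$. So the level set $Y\supset Z$ of $\zeta$ is a complex submanifold, on which the metric has signature $(p-r,q)$. The residue $\Omega_Y$, defined by $\Omega=d\zeta_1\wedge\dots\wedge d\zeta_r\wedge\Omega_Y$, is an invariant holomorphic volume form on $Y$. Its squared length is a constant multiple of $(\det G)^{-1}$.

The fields $V_l$ and $JV_l$ are tangent to $Y$. Since $s$ is invariant, we have $\omega(V_l,V_{l'})=0$. Hence these fields span a positive definite complex subbundle of rank $r$, in which the Hermitian Gram matrix of the $V_l$ is $G$. It follows that $s|_Y$ is a submersion along $Z$, and that the orthogonal complement $H$ of this subbundle in $TY|_Z$ projects isomorphically onto the tangent spaces of $Z/\rK$.

The restrictions of $\omega$ and $\iota_{V_1}\cdots\iota_{V_r}\Omega_Y$ to $Z$ are closed and basic, so they descend to closed forms. On $H$, the first is a Hermitian form of signature $(p-2r,q)$. The second is a complex volume form whose squared length is a constant multiple of $\det G\cdot(\det G)^{-1}$. After multiplying it by a constant we obtain the normal form in Definition \ref{defn:CY}. The last assertion is clear from the construction.
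\end{proof}

\section{Compact Gibbons--Hawking spaces}\label{sec:GH}

\subsection{The construction}\label{sec:construction}

Throughout, $(a,b,c)$ denotes a cyclic permutation of $(1,2,3)$. We write $\vol=dx_1\wedge dx_2\wedge dx_3$, and $*$ and $\Delta=\sum\partial_a^2$ refer to the flat metric on $\bT$. The input consists of
\begin{itemize}
\item a vector $m=(m_1,m_2,m_3)$, equal to $(0,1,-1)$ or $(1,1,-2)$;
\item an integer $j\ge1$;
\item a set $P\subset\bT$ of $k=j\sum m_a^2$ distinct points.
\end{itemize}
Put $I=\{a\mid m_a\ne0\}$ and $\kappa_a=\sqrt{2\pi j}\,m_a$, so that
\begin{equation}\label{eq:kappa}
\sum\kappa_a=0,\qquad\sum\kappa_a^2=2\pi k.
\end{equation}

Let $N\to\bT$ be a principal $(\R/\Z)^I$-bundle with a connection $(\theta_a)_{a\in I}$ of curvature $d\theta_a=m_a\,dx_b\wedge dx_c$. We set
\[
\eta_a=\sqrt{2\pi j}\,\theta_a,\qquad
f=\sum_{a\in I}\kappa_a\,dx_a\wedge\eta_a=2\pi j\sum_{a\in I}m_a\,dx_a\wedge\theta_a.
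\]
Then
\begin{equation}\label{eq:deta}
d\eta_a=\kappa_a\,dx_b\wedge dx_c,\qquad df=-2\pi k\,\vol.
\end{equation}

As $\bT$ has volume one, there is a solution of
\begin{equation}\label{eq:Green}
\Delta h=2\pi k-2\pi\sum_{p\in P}\delta_p.
\end{equation}
Near $p\in P$ it has the form $h=\frac1{2|x-p|}+h_p$ with $h_p$ smooth. After adding a constant, we may assume that $h>0$ and that $h_p(p)>0$ for all $p\in P$. Let $N^\circ$ be the part of $N$ over $\bT\setminus P$. By \eqref{eq:deta} and \eqref{eq:Green}, the form
\[
\Phi=*dh+f
\]
is closed on $N^\circ$.

\begin{lemma}\label{lemma:periods}
The connection $(\theta_a)$ can be chosen so that all periods of $\Phi$ lie in $2\pi\Z$.
\end{lemma}

\begin{proof}
The group $H_2(\bT\setminus P;\Z)$ is generated by small spheres about the points of $P$, together with three tori $\Sigma_a=\{x_a=\mathrm{const}\}$ avoiding $P$. The Euler class of $N$ vanishes on the spheres and takes the value $(n_am_a)_{a\in I}$ on $\sum n_a\Sigma_a$. By the Serre spectral sequence, $H_2(N^\circ;\Z)$ is therefore generated by
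\begin{enumerate}
\item two-tori in a fiber;
\item tori obtained by rotating a loop in $N^\circ$ with one of the circle factors;
\item lifts of the small spheres;
\item a lift of $\Sigma_1$, in the case $m_1=0$.
\end{enumerate}
The periods of the first kind vanish. The contraction of $\Phi$ with the generator of the $a$-th circle is $-2\pi jm_a\,dx_a$, so those of the second kind lie in $2\pi\Z$. For the third kind, we lift the spheres by a section of $N$ over a ball. The period does not depend on the radius, and letting the radius tend to zero shows that it is $-2\pi$.

These computations hold for every choice of connection with the given curvature. If $m=(0,1,-1)$, replacing $\theta_2$ by $\theta_2+t\,dx_3$ keeps the curvature and adds $2\pi jt\,dx_2\wedge dx_3$ to $\Phi$. We choose $t\in\R$ so that the fourth period vanishes.
\end{proof}

By the lemma, there is a principal $\R/2\pi\Z$-bundle $X^\circ\to N^\circ$ with a connection form $A$ such that $dA=\Phi$. We denote the generator of the circle action by $V$, and define on $X^\circ$
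\begin{equation}\label{eq:metric}
\omega_a=dx_a\wedge A+h\,dx_b\wedge dx_c,\qquad
g=h\,|dx|^2+h^{-1}A^2-\sum_{a\in I}\eta_a^2.
\end{equation}
Since $dx_a\wedge*dh=dh\wedge dx_b\wedge dx_c$, we have
\begin{equation}\label{eq:domega}
d\omega_a=-dx_a\wedge f.
\end{equation}

\begin{prop}\label{prop:extension}
The manifold $X^\circ$ is the free part of a circle action on a closed connected manifold $X$ of dimension $4+|I|$ with orbit space $N$. The fixed set $F=X\setminus X^\circ$ consists of $k$ tori of dimension $|I|$. The map $x:X^\circ\to\bT$ and the tensors $\eta_a,\omega_a,g$ extend smoothly to $X$. At every point of $X$, the $\eta_a$ can be completed by covectors $e_1,\dots,e_4$ to a basis in which
\begin{equation}\label{eq:normal}
\omega_a=e_a\wedge e_4+e_b\wedge e_c,\qquad g=\sum_{l=1}^4e_l^2-\sum_{a\in I}\eta_a^2.
\end{equation}
\end{prop}

\begin{proof}
On $X^\circ$ we take $e_a=h^{1/2}dx_a$ and $e_4=h^{-1/2}A$. Now let $B$ be a small ball about $p\in P$, and center the coordinates $x$ at $p$. We can trivialize $N$ over $B$, with fiber coordinates $u_a\in\R/\sqrt{2\pi j}\,\Z$, so that
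\[
\eta_a=du_a+\lambda_a,\qquad\lambda_a=\frac{\kappa_a}2(x_b\,dx_c-x_c\,dx_b).
\]
The smooth form $*dh_p+\sum\kappa_a\,dx_a\wedge\lambda_a$ on $B$ is closed by \eqref{eq:kappa} and \eqref{eq:Green}. Let $\nu$ be a primitive which vanishes at the center. With $h^0=1/(2|x|)$, we get
\[
\Phi=*dh^0+d\beta,\qquad\beta=\nu+\sum_{a\in I}\kappa_ax_a\,du_a.
\]

Let $x:\C^2\to\R^3$, $A^0$ and $\omega^0_a$ be as in Appendix \ref{sec:flat}, and let $\widetilde B=x^{-1}(B)\subset\C^2$. For a contractible open subset $U$ of the fiber, the connection $A^0+\beta$ on
\[
(\widetilde B\setminus0)\times U\longrightarrow(B\setminus0)\times U
\]
has curvature $\Phi$. The base is simply connected, so this bundle with connection is isomorphic to the restriction of $(X^\circ,A)$. On overlaps, two such isomorphisms differ by a locally constant rotation, which extends smoothly over $0\in\C^2$. Adding the charts $\widetilde B\times U$ to $X^\circ$ gives $X$, with one fixed torus over each point of $P$.

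In such a chart $x$ is a quadratic polynomial, and
\begin{equation}\label{eq:local}
\eta_a=du_a+\lambda_a,\qquad\omega_a=\omega_a^0+dx_a\wedge\beta+h_p\,dx_b\wedge dx_c.
\end{equation}
These forms are smooth. Along $F$ we have $dx=0$, so they reduce to $du_a$ and $\omega_a^0$, which have the required normal form. Thus the $\eta_a$ and $\omega_a$ define a smooth reduction of the frame bundle of $X$ to their common stabilizer $\SU(2)$. The quadratic form in \eqref{eq:normal} is $\SU(2)$-invariant, so $g$ is smooth too.
\end{proof}

\begin{defn}
We call $(X,g)$ the \emph{compact Gibbons--Hawking space} associated to $(m,j,P)$.
\end{defn}

\subsection{Pseudo-Calabi--Yau threefolds and their reductions}

Let $m=(0,1,-1)$, so that $k=2j$ and $\dim X=6$. We write $X_j=X$ and $\kappa=\kappa_2=-\kappa_3$, and put
\[
\eta=\eta_2-i\eta_3,\qquad\omega=\omega_1+\eta_2\wedge\eta_3,\qquad\Omega=\eta\wedge(\omega_2+i\omega_3).
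\]

\begin{theorem}\label{thm:threefold}
The pair $(\omega,\Omega)$ is a pseudo-Calabi--Yau structure of signature $(2,1)$ on $X_j$ with metric $g$. The circle action preserves it, and $x:X_j\to\bT$ is a triple moment map. The fixed set consists of $2j$ elliptic curves, and the action is not Hamiltonian.
\end{theorem}

\begin{proof}
In the basis \eqref{eq:normal}, let $\alpha_1=\eta$, $\alpha_2=i(e_1+ie_4)$ and $\alpha_3=e_2+ie_3$. Then $\omega_2+i\omega_3=\alpha_2\wedge\alpha_3$, and
\[
\omega=\frac i2(-\alpha_1\wedge\bar\alpha_1+\alpha_2\wedge\bar\alpha_2+\alpha_3\wedge\bar\alpha_3),\qquad
\Omega=\alpha_1\wedge\alpha_2\wedge\alpha_3.
\]
Up to a cyclic reordering, this is the normal form of signature $(2,1)$, and its metric is $g$.

It is enough to check closedness on $X^\circ$. Here $f=\kappa(dx_2\wedge\eta_2-dx_3\wedge\eta_3)$, and \eqref{eq:deta} gives
\[
d(\eta_2\wedge\eta_3)=\kappa\,dx_3\wedge dx_1\wedge\eta_3+\kappa\,dx_1\wedge dx_2\wedge\eta_2=dx_1\wedge f.
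\]
Together with \eqref{eq:domega}, this shows that $d\omega=0$. In complex notation,
\[
d\eta=i\kappa\,dx_1\wedge d\zeta,\qquad
\omega_2+i\omega_3=i(h\,dx_1+iA)\wedge d\zeta,\qquad
f=\frac\kappa2(d\zeta\wedge\bar\eta+d\bar\zeta\wedge\eta).
\]
Hence
\[
d\Omega=d\eta\wedge(\omega_2+i\omega_3)+\eta\wedge d\zeta\wedge f=0,
\]
because every term contains $d\zeta$ twice or $\eta$ twice.

All the forms are invariant by construction. The form $d\zeta$ has type $(1,0)$, and
\[
\iota_V\omega=-dx_1,\qquad g(d\zeta,d\bar\zeta)=2h^{-1}=2g(V,V).
\]
So $x$ is a triple moment map. The fixed set of a holomorphic circle action is a complex submanifold, so the $2j$ fixed tori are elliptic curves. Finally, a loop in $\bT\setminus P$ along which $dx_1$ has period one lifts to a loop in $X^\circ$. Thus $\iota_V\omega$ is not exact.
\end{proof}

\begin{remark}
The holomorphic one-form $d\zeta$ vanishes exactly along $F$. So the holomorphic map $\zeta:X_j\to E$ is not a submersion. On a closed Ricci-flat K\"ahler manifold this cannot happen, as holomorphic one-forms are parallel.
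\end{remark}

Actions of higher rank are obtained from $X_j^n$ in the way that toric hyperk\"ahler manifolds are obtained from flat space \cite{BD00}. Let $v_1,\dots,v_n$ be nonzero vectors spanning $\Z^d$. We assume that they are \emph{unimodular}, which means that every maximal linearly independent subset is a basis of $\Z^d$. They define an exact sequence of compact tori
\[
1\longrightarrow\rK\longrightarrow\rT^n\longrightarrow\rT^d\longrightarrow1,
\]
and a dual sequence
\[
0\longrightarrow\bT^d\longrightarrow\bT^n\longrightarrow\bT^{n-d}\longrightarrow0,
\]
whose first map we write as $y\mapsto(v_l(y))_{l=1}^n$. For $t=(t_1,\dots,t_n)\in\bT^n$, the set
\[
Z_t=\{(z_1,\dots,z_n)\in X_j^n\mid x(z_l)=v_l(y)+t_l\text{ for some }y\in\bT^d\text{ and all }l\}
\]
is a level set of the triple moment map of $\rK$.

\begin{theorem}\label{thm:rank}
For generic $t$, the quotient $Z_t/\rK$ is a closed connected pseudo-Calabi--Yau manifold of signature $(2d,n)$, with an effective action of $\rT^d$ preserving the structure. If $\{v_1,\dots,v_n\}$ contains $b$ bases, counted as sets of indices, then the fixed set has $(2j)^db$ components. No circle in $\rT^d$ acts in a Hamiltonian way.
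\end{theorem}

\begin{proof}
The map $y:Z_t\to\bT^d$ is surjective and has connected fibers, and $Z_t$ is compact. So $Z_t$ is connected. The stabilizer in $\rT^n$ of a point over $y$ is the coordinate subtorus indexed by
\[
S(y)=\{l\mid v_l(y)+t_l\in P\}.
\]
A minimal integral relation $\sum c_lv_l=0$ supported in $S(y)$ forces $\sum c_lt_l$ to lie in a fixed finite subset of $\bT$. For generic $t$ this does not occur, so the vectors indexed by $S(y)$ are always independent. By unimodularity, the stabilizer then injects into $\rT^d$. Hence $\rK$ acts freely on $Z_t$.

On $X_j$ we have $g(V,V)\ge0$, with equality only where $V=0$. Therefore the matrix $G$ for $\rK$ is positive definite on $Z_t$. Proposition \ref{prop:reduction} applies to $X_j^n$, which has signature $(2n,n)$, and gives the signature $(2d,n)$.

The stabilizer in $\rT^d$ of a point over $y$ is the subtorus spanned by the $v_l$ with $l\in S(y)$. It is trivial for generic $y$. It is all of $\rT^d$ exactly when $S(y)$ indexes a basis, and each basis occurs for $(2j)^d$ values of $y$. This gives the number of fixed components.

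For $0\ne\xi\in\Z^d$, the corresponding vector field has the circle-valued moment map $\langle\xi,y_1\rangle$, where $y_1\in(\R/\Z)^d$ is the first component of $y$. A real-valued lift would be constant on the connected fibers of $y$. It would then descend to a continuous real-valued lift on $\bT^d$, which does not exist.
\end{proof}

\subsection{Topology and geometry of compact Gibbons--Hawking spaces}\label{sec:geometry}

In this subsection $m$ takes either of its two values.

\begin{prop}\label{prop:topology}
We have $\pi_1(X)\cong\pi_1(N)$, which is independent of $j$, and
\[
\dim H^*(X;\Q)\ge2^{|I|}k.
\]
\end{prop}

\begin{proof}
The complements of $X^\circ\subset X$ and $N^\circ\subset N$ have codimension at least three, so these inclusions induce isomorphisms on $\pi_1$. The kernel of the surjection $\pi_1(X^\circ)\to\pi_1(N^\circ)$ is generated by an orbit, and an orbit contracts to a fixed point in $X$. The bundle $N$ depends only on $m$. The second claim is the inequality $\dim H^*(X;\Q)\ge\dim H^*(F;\Q)$, which holds for every circle action on a closed manifold \cite[Chapter III]{Bre72}.
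\end{proof}

In indefinite signature, compactness does not imply completeness.

\begin{prop}\label{prop:complete}
The metric $g$ is geodesically complete.
\end{prop}

\begin{proof}
On $X^\circ$, let $U_a$ be the vector field dual to $\eta_a$ in the coframe $(dx,A,\eta)$. It preserves $x$ and all the forms $\eta_{a'}$, and $\mathcal L_{U_a}A=\iota_{U_a}f=-\kappa_a\,dx_a$. So for a local real branch of $x_a$, the field $U_a+\kappa_ax_aV$ is Killing. Its metric dual is $-\eta_a+\kappa_ax_a\,g(V,\cdot)$. Since $V$ is Killing as well, we obtain
\[
(\nabla_w\eta_a)(w)=\kappa_a\,g(V,w)\,dx_a(w)
\]
for all tangent vectors $w$. By continuity this holds on all of $X$.

Along a geodesic $\gamma$, the quantities $g(\dot\gamma,\dot\gamma)$ and $g(V,\dot\gamma)$ are constant. Let $\sigma=(\eta_a(\dot\gamma))_{a\in I}$, and consider the Riemannian metric $g^+=g+2\sum\eta_a^2$. Then $g^+(\dot\gamma,\dot\gamma)=\mathrm{const}+2|\sigma|^2$, and the identity above gives $|\dot\sigma|\le C(1+|\sigma|)$. By Gr\"onwall's lemma, $\dot\gamma$ stays in a compact subset of $TX$ on every bounded interval. So $\gamma$ is defined for all time.
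\end{proof}

We next show that the circle action does not come from a local product decomposition. For $m=(1,1,-2)$ we use Theorem \ref{thm:G2} below, whose proof does not depend on this subsection.

\begin{prop}\label{prop:holonomy}
The holonomy group of $g$ is $\SU(2,1)$ if $m=(0,1,-1)$, and the split group $G_2^*$ if $m=(1,1,-2)$.
\end{prop}

\begin{proof}
By Theorems \ref{thm:threefold} and \ref{thm:G2}, the metric is Ricci-flat and its holonomy lies in the stated connected group, whose Lie algebra we call $\fg$. Fix a point $o\in F$ over $p\in P$, and let $\fh\subset\fg$ be the holonomy algebra at $o$. We have $T_oX=\C^2\oplus T_oF$. Let $\fs=\mathfrak{su}(2)$ act on the first summand.

Let $\rho$ be the radius on $\C^2$ in the chart of \eqref{eq:local}. Since $x=O(\rho^2)$ and $dx=O(\rho)$,
\[
\eta_a=du_a+O(\rho^3),\qquad\omega_a=\omega_a^0+h_p(p)\,dx_b\wedge dx_c+O(\rho^3).
\]
So $g$ has the same two-jet at $o$ as the product of a Taub--NUT metric and a flat negative definite metric. By Lemma \ref{lemma:TN}, the image of the curvature operator at $o$ is $\fs$. Hence $\fs\subset\fh$.

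Suppose that $\fh\ne\fg$. We claim that $\fh$ acts reducibly. The splitting of $T_oX$ determines a Cartan decomposition $\fg=(\fs\oplus\fs')\oplus\fp$, in which $\fp$ is irreducible under $\fs\oplus\fs'$. For $\mathfrak{su}(2,1)$ we have $\fs'=\R$ and $\fp\cong\R^4$ as an $\fs$-module. For $\fg_2^*$ we have $\fs'=\mathfrak{su}(2)$ and $\fp\cong\R^4\oplus\R^4$. The three summands are the isotypic components for $\fs$, so
\[
\fh=\fs\oplus(\fh\cap\fs')\oplus(\fh\cap\fp).
\]
In particular $\fh$ is stable under the Cartan involution, and is therefore reductive. As $\fp$ generates $\fg$, we have $\fh\cap\fp\ne\fp$. If $\fh\cap\fp=0$, then $\fh$ preserves the splitting. In the remaining case $\fg=\fg_2^*$ and $\dim\fh\cap\fp=4$. Then $\fh\cap\fs'$ is a proper subalgebra of $\fs'$, so $\fh$ has dimension $7$ or $8$. Its rank is at most two, and hence its complexification is $\mathfrak{sl}_3$. This algebra has no irreducible representation of dimension seven, while an irreducible real representation of odd dimension has irreducible complexification. The claim follows.

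Let $W$ be a proper nonzero invariant subspace. It is the sum of its intersections with $\C^2$ and $T_oF$, and $\C^2$ is an irreducible real $\fs$-module. So $W$ or $W^\perp$ is a nonzero subspace of $T_oF$, and is in particular nondegenerate. Near $o$, the metric thus splits off a Ricci-flat factor of dimension at most three, which must be flat. This gives a local parallel vector field $K$ with
\[
K(o)=\sum_{a\in I}w_a\,\partial/\partial u_a\ne0.
\]
The fields $\partial/\partial u_a$ are Killing by \eqref{eq:local}. Their covariant derivatives vanish at $o$, since $g$ has constant coefficients up to $O(\rho^2)$. A Killing field is determined by its one-jet, so $K=\sum w_a\,\partial/\partial u_a$ near $o$. Hence $[K,V]=0$ and $\nabla_KV=0$. As $\nabla V$ is skew, $g(K,V)$ is constant. But
\[
g(K,V)=h^{-1}A(K)=h^{-1}\sum_{a\in I}\kappa_aw_ax_a
\]
is not constant. This contradiction shows that $\fh=\fg$.
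\end{proof}

\section{Seven dimensions and a comparison with the Riemannian case}\label{sec:G2}

In this section, we take $m=(1,1,-2)$, so that $k=6j$ and $\dim X=7$. We abbreviate $\eta_{bc}=\eta_b\wedge\eta_c$, and similarly for other products, and we put
\[
\varphi=\eta_{123}+\sum_a\eta_a\wedge\omega_a.
\]
By \eqref{eq:normal}, this is a three-form with stabilizer $G_2^*$, whose associated metric is $g$ up to the convention for the overall sign. Up to sign, its Hodge dual is
\[
\psi=e_{1234}+\sum_a\eta_{bc}\wedge\omega_a.
\]
Recall that if $d\varphi=d\psi=0$, then $\varphi$ is parallel and $g$ is Ricci-flat (see \cite{Bry87,Kat98}).

\begin{theorem}\label{thm:G2}
The form $\varphi$ is parallel. It is preserved by the circle action, whose fixed set consists of $6j$ three-tori.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:extension}, we only need to show that $\varphi$ and $\psi$ are closed on $X^\circ$. From \eqref{eq:deta} and \eqref{eq:domega} we get
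\begin{align*}
d\eta_{123}&=\sum_a\kappa_a\,dx_{bc}\wedge\eta_{bc},\\
\sum_a d\eta_a\wedge\omega_a&=(\kappa_1+\kappa_2+\kappa_3)\,\vol\wedge A,\\
-\sum_a\eta_a\wedge d\omega_a&=\sum_a(\kappa_b+\kappa_c)\,dx_{bc}\wedge\eta_{bc}.
\end{align*}
Their sum is $d\varphi$, and it vanishes by \eqref{eq:kappa}.

The form $e_{1234}=h\,\vol\wedge A$ is closed, because every term of $dA$ contains some $dx_a$. Each $\eta_{bc}\wedge\omega_a$ is closed, because
\[
d\eta_b\wedge\omega_a=d\eta_c\wedge\omega_a=0,\qquad\eta_{bc}\wedge dx_a\wedge f=0.
\]
Hence $d\psi=0$.
\end{proof}

\begin{remark}
The Riemannian version of the ansatz is $\varphi=-\eta_{123}+\sum\eta_a\wedge\omega_a$, for which the $\eta_a$ are spacelike. By the same computation, it is closed and coclosed when $dA=*dh-f$. Equation \eqref{eq:Green} is then replaced by
\[
\Delta h=-\sum_a\kappa_a^2-2\pi\sum_{p\in P}\delta_p.
\]
This has a solution on $\bT$ only if $P$ is empty and all the $\kappa_a$ vanish, in agreement with Bochner's theorem.
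\end{remark}

\section{Frankel's theorem}\label{sec:Frankel}

We can now determine the signatures in which Frankel's theorem holds.

\begin{theorem}\label{thm:Frankel}
If $pq=0$ or $p+q\le2$, then every holomorphic isometric circle action with a fixed point on a closed connected pseudo-K\"ahler manifold of signature $(p,q)$ is Hamiltonian. In every other signature there is a counterexample whose metric is Ricci-flat and geodesically complete.
\end{theorem}

\begin{proof}
If $pq=0$, then $\omega$ or $-\omega$ is K\"ahler, and the statement is the theorem of \cite{Fra59}. If $p=q=1$, it follows from the result of \cite{McD88} that a symplectic circle action with a fixed point on a closed connected four-manifold is Hamiltonian.

Otherwise, after changing the sign of the metric if necessary, we have $p\ge2$ and $q\ge1$. Take the product of $X_j$ with a flat complex torus of signature $(p-2,q-1)$, and let the circle act on the first factor. By Theorem \ref{thm:threefold} and Proposition \ref{prop:complete}, the metric is Ricci-flat and complete, and the action has fixed points but is not Hamiltonian.
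\end{proof}

\begin{remark}
The fixed sets in our examples have positive dimension. We do not know whether a non-Hamiltonian holomorphic isometric circle action on a closed pseudo-K\"ahler manifold can have a nonempty finite fixed set, as the symplectic actions of \cite{Tol17,JT23} do.
\end{remark}

\appendix
\section{Flat space and Taub--NUT space}\label{sec:appendix}

This appendix recalls the two Gibbons--Hawking metrics with a single pole, in the normalization used above.

\subsection{Flat space}\label{sec:flat}

Let $\R/2\pi\Z$ act on $\C^2$ by $t\cdot(z,w)=(e^{it}z,e^{-it}w)$, with generator $V$. The orbit map $x:\C^2\to\R^3$ is
\[
x_1=\tfrac12(|z|^2-|w|^2),\qquad x_2+ix_3=-izw.
\]
Put $h^0=1/(2|x|)=|V|^{-2}$ and $A^0=h^0\langle V,\cdot\rangle$. On $\C^2\setminus0$ we have $dA^0=*dh^0$, and the Euclidean metric is $h^0|dx|^2+(A^0)^2/h^0$. The forms $\omega_a^0=dx_a\wedge A^0+h^0\,dx_b\wedge dx_c$ have constant coefficients, namely
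\[
\omega_1^0=\frac i2(dz\wedge d\bar z+dw\wedge d\bar w),\qquad\omega_2^0+i\omega_3^0=dz\wedge dw.
\]

\subsection{Taub--NUT space}

For a constant $\ell>0$, the closed forms $\omega_a^0+\ell\,dx_b\wedge dx_c$ define the Taub--NUT hyperk\"ahler metric on $\C^2$. It is the Gibbons--Hawking metric with $h=h^0+\ell$ and $A=A^0$.

\begin{lemma}\label{lemma:TN}
The image of the curvature operator of the Taub--NUT metric at the origin is $\mathfrak{su}(2)$.
\end{lemma}

\begin{proof}
The curvature of a hyperk\"ahler four-manifold is a symmetric traceless endomorphism of $\mathfrak{su}(2)$. At the origin it commutes with the circle, which acts on $\mathfrak{su}(2)$ by nontrivial rotations. So its eigenvalues have the form $2\lambda,-\lambda,-\lambda$, and it remains to show that the curvature is nonzero.

The surface $\{w=0\}$ has the metric $h\,dr^2+h^{-1}dt^2$, where $r=|x|$ and $h^{-1}=2r/(1+2\ell r)$. Its Gaussian curvature is $-\frac12(h^{-1})''$, which equals $4\ell$ at the origin. Its second fundamental form vanishes there, since it is preserved by the isometry $-1$. Hence $4\ell\ne0$ is a sectional curvature of the ambient metric.
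\end{proof}

\end{document}
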